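\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amsmath,amssymb}
\usepackage{indentfirst}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\HH{\mathbb{H}}
\def\LL{\mathbb{L}}
\def\Nil{{\rm Nil}_3}
\def\ep{\varepsilon}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newenvironment{proof}[1][Proof]{\rm\trivlist\item[\hskip\labelsep{\it #1}:]}{\par\nopagebreak\hfill$\Box$\endtrivlist}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\rule{13cm}{1.5pt}\vspace{0.5cm}

{\Large\bf Stability and area growth of surfaces with}\\[0.3cm]
{\Large\bf mean curvature one half in $\HH^2\times\R$}\\ \vspace{0.3cm}
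\rule{13cm}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
We prove that a complete stable surface with $H=1/2$ in $\HH^2\times\R$ whose intrinsic area growth is at most quartic is a horocylinder or an entire graph. More generally, under this growth condition the angle function has at most ${\rm ind}+1$ nodal domains. The proof compares the surface with the complete spacelike surface in $\LL^3$ determined by its Abresch-Rosenberg differential, and extracts from this comparison a Simons type inequality that remains valid at vertical points. The same results hold for minimal surfaces in the Heisenberg group $\Nil$. As applications, we show that the area minimizing boundaries in $\Nil$ are exactly the vertical planes and the entire minimal graphs, we classify the entire horizontal minimal graphs, and we prove the strong half-space conjecture in $\Nil$ when one of the two surfaces has at most quartic extrinsic area growth, or when they lie at a positive distance.
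\end{abstract}

\section{Introduction}

Bernstein's theorem on entire minimal graphs in $\R^3$ survives if the graph condition is replaced by stability: planes are the only complete two-sided stable minimal surfaces of $\R^3$ \cite{dCP,FiSc,Pog}. This paper is about the corresponding step for surfaces of mean curvature $H=1/2$ in $\HH^2\times\R$, and for their sister surfaces \cite{Dan}, the minimal surfaces of the Heisenberg group $\Nil$.

The graphical theory is complete in these spaces. Fern\'andez and Mira \cite{FeMi1} represented the simply connected surfaces with $H=1/2$ and \emph{regular vertical projection} in terms of harmonic maps into $\HH^2$. Applying this representation to the complete spacelike surfaces of Wan and Au \cite{Wan,WaAu} in the Lorentz-Minkowski space $\LL^3$, they obtained complete examples with any prescribed Abresch-Rosenberg differential. It was later shown that these examples exhaust the complete surfaces with regular vertical projection, and that all of them are entire graphs \cite{HRS,DaHa,FeMi2}.

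Regularity of the vertical projection means that the angle function $u$ has no zeros, and it implies stability. Daniel, Meeks and Rosenberg conjectured that stability alone is enough for the classification, i.e. that a complete stable minimal surface in $\Nil$ is an entire graph or a vertical plane (see \cite[Conjecture 15.28]{MPT}). Manzano, P\'erez and Rodr\'{\i}guez \cite{MPR} proved this for parabolic surfaces, and in particular for surfaces of quadratic area growth. Manzano and Nelli \cite{MaNe}, sharpening a result of Espinar \cite{Esp}, proved it when $u\in L^2$. In the sub-Riemannian Heisenberg group the analogous problem was solved in \cite{HRR}.

None of these additional hypotheses is satisfied by the whole family to be characterized. Many entire graphs are conformally hyperbolic, none has $u\in L^2$ \cite{MaNe}, and Manzano \cite{Man} has recently proved that none has quadratic area growth. What all of them do have is at most cubic area growth \cite{MaNe}.

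Our main result, proved in Section 3, covers this range and goes beyond it: \emph{a complete stable surface with $H=1/2$ in $\HH^2\times\R$ whose geodesic disks of radius $R$ have area $O(R^4)$ is a horocylinder or an entire graph}. Nothing is assumed about its topology, conformal type, properness or embeddedness. This is the index zero case of a more general statement: \emph{under the same growth condition, the number of nodal domains of $u$ is at most the index plus one}. We have not been able to remove the growth hypothesis, so the conjecture remains open in its full generality.

The idea is to use the theorem of Wan and Au as a comparison tool. It provides, on any surface with $H=1/2$ other than a horocylinder, a canonical complete conformal metric $\mu^2ds^2$. One always has $|u|\leq\mu$, with equality on entire graphs. We show that the Jacobi operator $L$ satisfies
$$L\Big(\mu+2u\arctan\frac{u}{\mu}\Big)\geq\frac12\Big(\frac{\mu^2-u^2}{2\mu}\Big)^3 .$$
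This plays the role that Simons' inequality has in the method of Schoen, Simon and Yau \cite{SSY}. Unlike there, the function on the left does not vanish on the model surfaces, and so the argument does not close by itself. We close it with a Hardy type inequality along the gradient of the height function.

Section 4 contains applications to $\Nil$, where the exponent $4$ is that of the volume growth of the ambient space. We prove that \emph{the area minimizing boundaries of $\Nil$ are exactly the vertical planes and the entire minimal graphs}, and we solve the Bernstein problem for graphs in a horizontal Killing direction. Finally, we consider the strong half-space conjecture of \cite{DMR}, according to which two disjoint properly immersed minimal surfaces in $\Nil$ are parallel vertical planes or vertical translates of an entire graph. It was known when one of the surfaces is a vertical plane \cite{DaHa} or an entire graph \cite{DMR}. Using these two theorems, we show that \emph{it holds when one of the surfaces has at most quartic extrinsic area growth, and also when the distance between them is positive}.

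\section{Setup}

Here we collect the equations of a surface with $H=1/2$, and we construct the comparison metric. Surfaces are connected and have no boundary, and integrals are taken with respect to the area element.

\subsection*{Structure equations and stability}

Let $\Sigma$ be a surface immersed in $\HH^2\times\R$ with $H=1/2$. Let $h$ be its height function, $u$ its angle function (the vertical component of its unit normal), $ds^2=\lambda|dz|^2$ its metric, $K$ its Gauss curvature and $p\,dz^2$ its Hopf differential. The \emph{Abresch-Rosenberg differential} $Q\,dz^2=(p+h_z^2)\,dz^2$ is holomorphic \cite{AbRo}, and the integrability equations give (see \cite[Section 2]{FeMi1})
$$h_{z\bar z}=\frac{\lambda u}{4},\qquad \frac{4|h_z|^2}{\lambda}=1-u^2,\qquad u_z=-\frac{u^2}{2}h_z-\frac{2Q}{\lambda}h_{\bar z},$$
together with the Gauss equation $K=1/4-u^2-4|p|^2/\lambda^2$. We put
$$T=\nabla h,\qquad q=\frac{2|Q|}{\lambda},\qquad P=\nabla u+\frac{u^2}{2}\,T.$$
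Then
\begin{equation}\label{basic}
\dv T=u,\qquad |T|^2=1-u^2,\qquad |P|=q\,|T|.
\end{equation}
As $\langle P,T\rangle=-8\,{\rm Re}(Qh_{\bar z}^2)/\lambda^2$, substituting $p=Q-h_z^2$ in the Gauss equation yields
\begin{equation}\label{gauss}
-K-u^2=q^2+\langle P,T\rangle-\frac{u^2}{2}+\frac{u^4}{4}.
\end{equation}

The Jacobi operator of $\Sigma$ and its index form are
$$L=\Delta-2K-u^2,\qquad \cB(f,g)=\int_\Sigma\langle\nabla f,\nabla g\rangle+(2K+u^2)fg,$$
and $Lu=0$ because vertical translations are isometries. We write $\cB(f)=\cB(f,f)$. The \emph{index} $\ind(\Sigma)$ is the supremum of the dimensions of the spaces of compactly supported Lipschitz functions on which $\cB$ is negative definite, and $\Sigma$ is \emph{stable} if its index is zero. A surface with a positive Jacobi function is stable \cite{FiSc}.

We view $\Nil$ as $\R^3$ with the metric
$$dx_1^2+dx_2^2+\Big(dx_3+\frac12(x_2dx_1-x_1dx_2)\Big)^2,$$
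and with vertical Killing field $\partial_{x_3}$. Let $\Sigma$ be a two-sided minimal surface in $\Nil$. By Daniel's correspondence \cite{Dan}, its universal cover is isometric to a surface with $H=1/2$ in $\HH^2\times\R$ having the same angle function, the same Jacobi operator and, up to sign, the same Abresch-Rosenberg differential. The field $T$ corresponds to the tangent part of $\partial_{x_3}$ rotated by a right angle. Hence $u$, $T$ and $Q\,dz^2$ are defined on $\Sigma$ itself, and they satisfy \eqref{basic} and \eqref{gauss}. Since we shall not use $h$ again, \emph{in Sections 2 and 3 the letter $\Sigma$ stands for a surface of either type}.

If $\Sigma$ is complete and $u\equiv0$, then $\Sigma$ is a \emph{vertical cylinder}, by which we mean a horocylinder in $\HH^2\times\R$ or a vertical plane in $\Nil$. In that case $\Sigma$ is flat and $L=\Delta$. At the other extreme we have:

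\begin{teo}[\cite{HRS,DaHa}]\label{multi}
If $\Sigma$ is complete and $u$ has no zeros, then $\Sigma$ is an entire vertical graph.
\end{teo}

\subsection*{The comparison metric}

The Gauss equation of a spacelike surface with $H=1/2$ in $\LL^3$, with metric $\tau|dz|^2$ and Hopf differential $-Q\,dz^2$, is
\begin{equation}\label{gaussL}
(\log\tau)_{z\bar z}=\frac{\tau}{8}-\frac{2|Q|^2}{\tau}.
\end{equation}

\begin{teo}[\cite{Wan,WaAu}]\label{wan}
Let $Q\,dz^2$ be a holomorphic quadratic differential on the unit disk $\D$, or a non-zero one on $\C$. Then \eqref{gaussL} has a positive solution $\tau_0$ such that $\tau_0|dz|^2$ is complete.
\end{teo}

The complete solution is the largest one. This is a known consequence of the generalized maximum principle (cf. \cite{ChYa,Wan}). We include the proof, since we need it for solutions with zeros.

\begin{lem}\label{schwarz}
Let $\tau_0|dz|^2$ be a complete solution of \eqref{gaussL} on a Riemann surface. Let $\tau|dz|^2\geq0$ be continuous, and assume that it is a smooth solution of \eqref{gaussL} wherever it is positive. Then $\tau\leq\tau_0$.
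\end{lem}
\begin{proof}
In this proof all operators refer to $\tau_0|dz|^2$, whose curvature is at least $-1/4$ by \eqref{gaussL}. Let $s=\tau/\tau_0$, and suppose that $\sup s\in(1,\infty]$. On $\{s>1\}$, equation \eqref{gaussL} gives $\Delta\log s\geq(s-1)/2$. So $g=-s^{-1/2}$ satisfies there
$$s^{-1/2}\Delta g+|\nabla g|^2=\frac{\Delta\log s}{2s}\geq\frac14\Big(1-\frac1s\Big).$$
Extend $g$ from $\{s\geq1\}$ to a smooth function that is at most $-1$ elsewhere. The Omori-Yau principle provides a sequence of points along which $s\to\sup s$, $|\nabla g|\to0$ and $\limsup\Delta g\leq0$. This is a contradiction.
\end{proof}

On $\Sigma$, a metric $\tau=\lambda v^2$ with $v>0$ solves \eqref{gaussL} if and only if
\begin{equation}\label{logv}
\Delta\log v=K+\frac{v^2}{4}-\frac{q^2}{v^2}.
\end{equation}
The function $v=|u|$ satisfies this equation where $u\neq0$, as was found in \cite{FeMi1}. Indeed, \eqref{basic} and \eqref{gauss} give $|\nabla u|^2/u^2=q^2/u^2+K+3u^2/4$, while $\Delta u/u=2K+u^2$. It is also clear that $\tau=4|Q|$ solves \eqref{gaussL} where $Q\neq0$.

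\begin{pro}\label{mu}
If $u\not\equiv0$, there is a unique smooth function $\mu>0$ on $\Sigma$ that satisfies \eqref{logv} and for which $\mu^2ds^2$ is complete. Moreover,
\begin{equation}\label{bounds}
|u|\leq\mu,\qquad 2q\leq\mu^2 .
\end{equation}
\end{pro}
\begin{proof}
Suppose that the universal cover $\widetilde\Sigma$ is the Riemann sphere (so that $Q\equiv0$), or that $\widetilde\Sigma=\C$ and $Q\equiv0$. Lemma \ref{schwarz} on the disk $|z|<R$ gives $\lambda u^2\leq16R^2/(R^2-|z|^2)^2$. Letting $R\to\infty$ we get $u\equiv0$, which is excluded.

So Theorem \ref{wan} applies on $\widetilde\Sigma$. By Lemma \ref{schwarz} the metric $\tau_0|dz|^2$ is unique, and hence it descends to $\Sigma$. Define $\mu$ by $\tau_0=\lambda\mu^2$. The bounds \eqref{bounds} are Lemma \ref{schwarz} for $\tau=\lambda u^2$ and $\tau=4|Q|$.
\end{proof}

\begin{defi}
The \emph{defect} of a surface $\Sigma$ with $u\not\equiv0$ is the smooth non-negative function $\Phi=(\mu^2-u^2)/(2\mu)$.
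\end{defi}

Note that $\Phi>0$ at every vertical point. We shall write $t=u/\mu\in[-1,1]$, so that
\begin{equation}\label{phi}
\Phi=\frac{\mu}{2}(1-t^2)\leq\mu,\qquad \mu^2=u^2+2\mu\Phi,\qquad \mu\leq|u|+2\Phi .
\end{equation}

\section{Surfaces of quartic area growth}

We first prove a pointwise inequality for the defect. We then combine it with an integral estimate in order to obtain the classification.

\subsection*{A Simons type inequality}

\begin{teo}\label{simons}
Assume that $u\not\equiv0$, and let $F=\mu\,(1+2t\arctan t)$. Then $\mu\leq F\leq3\mu$, and
$$LF\geq\frac12\,\Phi^3 .$$
\end{teo}
\begin{proof}
The bounds on $F$ follow from $|t|\leq1$. Consider the vector fields
$$Y=\nabla\log\mu,\qquad Z=\frac{P}{\mu}-\frac{\mu}{2}\,T .$$
As $\nabla t=\nabla u/\mu-tY$, the definition of $P$ gives
\begin{equation}\label{gradt}
\nabla t-\Phi T=Z-tY .
\end{equation}
By \eqref{logv} and \eqref{basic}, respectively,
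$$\frac{L\mu}{\mu}=|Y|^2-K-u^2+\frac{\mu^2}{4}-\frac{q^2}{\mu^2},\qquad
|Z|^2=(1-u^2)\Big(\frac{q^2}{\mu^2}+\frac{\mu^2}{4}\Big)-\langle P,T\rangle .$$
We add these identities and use \eqref{gauss}. The terms $\langle P,T\rangle$ cancel, and we are left with
$$\frac{L\mu}{\mu}=|Y|^2-|Z|^2+(1-t^2)q^2+\mu\Phi\Big(1-\frac{u^2}{2}\Big).$$
Now multiply by $1-t^2=2\Phi/\mu$. We have
$$(1-t^2)(|Y|^2-|Z|^2)=|Y-tZ|^2-|Z-tY|^2,\qquad 2-u^2=2|T|^2+u^2.$$
Thus \eqref{gradt} and the parallelogram law produce a sum of squares:
\begin{equation}\label{squares}
\begin{split}
2|\nabla t|^2+(1-t^2)\frac{L\mu}{\mu}={}&|\nabla t+\Phi T|^2+\Phi^2u^2\\
&+|Y-tZ|^2+(1-t^2)^2q^2 .
\end{split}
\end{equation}

On the other hand, $L(\mu t)=Lu=0$ means that $\mu\Delta t+2\langle\nabla\mu,\nabla t\rangle=-tL\mu$. So, for any smooth function $g$ of one variable,
$$L(\mu\,g(t))=\mu g''|\nabla t|^2+(g-tg')L\mu .$$
For $g=1+2t\arctan t$ one finds $g''=4/(1+t^2)^2$ and $g-tg'=(1-t^2)/(1+t^2)$. Since $4/(1+t^2)\geq2+(1-t^2)$, we deduce from \eqref{squares} that
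\begin{align*}
(1+t^2)\frac{LF}{\mu}&\geq(1-t^2)|\nabla t|^2+|\nabla t+\Phi T|^2+\Phi^2u^2\\
&\geq\frac{1-t^2}{2}\,\Phi^2\big(|T|^2+u^2\big)=\frac{\Phi^3}{\mu}.
\end{align*}
As $1+t^2\leq2$, the theorem follows.
\end{proof}

For a compactly supported Lipschitz function $\zeta$, integration by parts gives $\cB(\zeta F)=\int_\Sigma F^2|\nabla\zeta|^2-\zeta^2FLF$. Hence:

\begin{cor}\label{stab}
Assume that $u\not\equiv0$. If $\zeta$ is Lipschitz and has compact support in a stable open subset of $\Sigma$, then
$$\int_\Sigma\mu\,\Phi^3\zeta^2\leq18\int_\Sigma\mu^2|\nabla\zeta|^2 .$$
\end{cor}

\subsection*{The classification theorem}

We say that a complete surface has \emph{at most quartic area growth} if its geodesic disks $D_R$ about some point satisfy $\Area(D_R)=O(R^4)$ as $R\to\infty$. The \emph{nodal domains} of $u$ are the connected components of $\{u\neq0\}$.

\begin{teo}\label{main}
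Let $\Sigma$ be a complete immersed surface with $H=1/2$ in $\HH^2\times\R$, or a complete two-sided immersed minimal surface in $\Nil$. Assume that $\Sigma$ has at most quartic area growth. Then:
\begin{enumerate}
\item[{\rm (i)}] The angle function has at most $\ind(\Sigma)+1$ nodal domains.
\item[{\rm (ii)}] If $\Sigma$ is stable, it is a vertical cylinder or an entire vertical graph. In the second case $\Phi\equiv0$.
\end{enumerate}
\end{teo}

Some comments on the statement are in order.
\begin{enumerate}
\item Vertical cylinders and entire graphs are stable, and their area growth is at most cubic \cite{MaNe}. So the hypotheses of (ii) characterize these surfaces. In particular, a stable surface with at most quartic area growth has at most cubic area growth.
\item The condition $\Phi\equiv0$ says that the Weierstrass data $\{-Q,\lambda u^2\}$ of \cite{FeMi1} are those of the complete spacelike surface of Theorem \ref{wan}. Thus the complete surfaces constructed in \cite{FeMi1} account for all the stable ones of at most quartic area growth, with no assumption on the vertical projection.
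\item Through the correspondence in \cite{Dan}, part (i) and its proof also apply to the surfaces of critical mean curvature in $\widetilde{\rm PSL}_2(\R)$.
\end{enumerate}

For the proof, assume that $\Sigma$ is complete and $u\not\equiv0$. Fix $p_0\in\Sigma$ and an integer $n\geq1$, and define
$$r=e+\dist(\cdot,p_0),\qquad \ell=\log r\geq1,\qquad \chi=\max\Big\{1-\frac{\log\ell}{n},\,0\Big\},\qquad \zeta_n=\chi^3 .$$
Each $\zeta_n$ is Lipschitz with compact support. As $n\to\infty$, we have $\zeta_n\to1$ and $\nabla\zeta_n\to0$ uniformly on compact sets. Consider the integrals
$$W=\int_\Sigma\frac{\mu^2\chi^4}{r^2\ell^2},\qquad M=\int_\Sigma\mu\,\Phi^3\chi^6,\qquad J=\int_\Sigma\frac{\chi^2}{r^4\ell}.$$
Since $|\nabla\chi|\leq1/(nr\ell)$,
\begin{equation}\label{energy}
\int_\Sigma\mu^2|\nabla\zeta_n|^2\leq\frac{9W}{n^2}.
\end{equation}
The next lemma is the Hardy type inequality mentioned in the introduction. It uses neither stability nor area growth.

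\begin{lem}\label{hardy}
There is an absolute constant $C$ such that $W\leq C(M+J)$ for all $n$.
\end{lem}
\begin{proof}
We work on the open set $\{\chi>0\}$, where we define
$$\ep=\frac{1}{r\chi},\qquad \omega=\frac{\chi^4}{r^2\ell^2}=\frac{\chi^6\ep^2}{\ell^2},\qquad I=\int\ell\omega\,\mu\Phi .$$
Then $W=\int\omega\mu^2$ and $J=\int\ell\omega\ep^2$. The gradients of $\log\chi$, $\log r$ and $\log\ell$ have norm at most $\ep$ almost everywhere. Hence $|\nabla\ep|\leq2\ep^2$, and both weights $\theta=\omega$ and $\theta=\ep\ell\omega$ satisfy $|\nabla\theta|\leq8\ep\theta$.

By \eqref{basic}, \eqref{bounds} and \eqref{phi},
$$\langle\nabla u,T\rangle\geq-\Big(q+\frac{u^2}{2}\Big)|T|^2\geq-\frac{\mu^2+u^2}{2}=-u^2-\mu\Phi .$$
So, if $a=a(u,\ep)$ is a $C^1$ function with $a_u\geq0$, the equation $\dv T=u$ implies
$$\dv(aT)\geq ua-u^2a_u-a_u\,\mu\Phi-2\ep^2|a_\ep| .$$
Multiplying by $\theta$ and integrating by parts, we obtain
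\begin{equation}\label{parts}
\int\theta\,(ua-u^2a_u)\leq\int\theta\,\big(a_u\,\mu\Phi+2\ep^2|a_\ep|+8\ep|a|\big).
\end{equation}
There is no boundary term for the two choices made below. In both of them $\theta$ contains a factor $\chi^3$, and $\theta aT$ extends by zero to a Lipschitz field of compact support.

Write $x=|u|+\ep$. First take $a=u/x$ and $\theta=\ep\ell\omega$. Then $|a|\leq1$, $0\leq a_u\leq1/\ep$, $|a_\ep|\leq1/\ep$, and
$$ua-u^2a_u=|u|\Big(1-\frac{\ep}{x}\Big)^2\geq|u|-2\ep .$$
So \eqref{parts} gives $\int\ep\ell\omega|u|\leq I+12J$. By \eqref{phi} we have $\ep\mu\leq\ep|u|+2\ep\Phi\leq\ep|u|+\ep^2+\mu\Phi$, and thus
\begin{equation}\label{first}
\int\ep\ell\omega\,\mu\leq13\,(I+J).
\end{equation}

Next take $a=u\log(1+1/x)$ and $\theta=\omega$. Here
$$a_u=\log\Big(1+\frac1x\Big)-\frac{|u|}{x(1+x)},\qquad \frac{1}{1+x}\leq\log\Big(1+\frac1x\Big)\leq\log(1+r)\leq2\ell .$$
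Therefore $0\leq a_u\leq2\ell$ and $|a|\leq2\ell|u|$, and also $|a_\ep|\leq|u|/\ep$. Moreover,
$$ua-u^2a_u=\frac{|u|^3}{x(1+x)}\geq\frac{u^2-\ep|u|}{6}.$$
Indeed, this is trivial if $|u|\leq\ep$, and otherwise $x\leq2|u|\leq2$. Now \eqref{parts} gives $\int\omega u^2\leq12I+109\int\ep\ell\omega|u|$. Using $\mu^2=u^2+2\mu\Phi$, $|u|\leq\mu$ and \eqref{first}, we arrive at
\begin{equation}\label{second}
W\leq C_0\,(I+J)
\end{equation}
for an absolute constant $C_0$.

It remains to estimate $I$. By H\"older's inequality, $\ell\geq1$ and \eqref{first},
$$I=\int\frac{\chi^6\mu}{\ell}\,\Phi\,\ep^2\leq\Big(\int\frac{\chi^6\mu}{\ell}\,\Phi^3\Big)^{1/3}\Big(\int\frac{\chi^6\mu}{\ell}\,\ep^3\Big)^{2/3}\leq M^{1/3}\big(13(I+J)\big)^{2/3}.$$
As $I$ is finite, either $I\leq J$ or $I\leq26^2M$. In both cases \eqref{second} proves the lemma.
\end{proof}

\begin{lem}\label{cutoff}
If $\Sigma$ has finite index and at most quartic area growth, then
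$$\lim_{n\to\infty}\int_\Sigma\mu^2|\nabla\zeta_n|^2=0 .$$
\end{lem}
\begin{proof}
The constants $C_i$ below do not depend on $n$. On the support of $\chi$ we have $1\leq\ell\leq e^n$. Splitting it into the sets $\{j\leq\ell<j+1\}$, the growth hypothesis gives
\begin{equation}\label{J}
J\leq\sum_{1\leq j\leq e^n}\frac{\Area(D_{e^{j+1}})}{j\,e^{4j}}\leq C_1n .
\end{equation}

The complement of some compact set $\mathcal{K}\subset\Sigma$ is stable, since otherwise there would be infinitely many functions with disjoint supports and $\cB<0$. Fix a smooth function $\beta:\Sigma\to[0,1]$ that vanishes near $\mathcal{K}$ and equals $1$ outside a larger compact set. Corollary \ref{stab} applied to $\beta\zeta_n$, together with \eqref{energy}, gives
$$M\leq C_2+36\int_\Sigma\mu^2|\nabla\zeta_n|^2\leq C_2+\frac{324}{n^2}\,W .$$
We insert this and \eqref{J} in Lemma \ref{hardy}. For large $n$ the term containing $W$ is absorbed by the left hand side, and we get $W\leq C_3n$. The result follows from \eqref{energy}.
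\end{proof}

Once these cut-off functions are available, we can argue as in Courant's nodal theorem and in the Liouville type theorems of \cite{BCN,MPR}.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $u\not\equiv0$ and that the index is finite. Let $\Omega_0,\dots,\Omega_k$ be distinct nodal domains of $u$. To prove (i) we must show that $\ind(\Sigma)\geq k$.

For $c\in\R^k$, let $v_c$ be the function that equals $c_iu$ on $\Omega_i$, $1\leq i\leq k$, and vanishes elsewhere. It is locally Lipschitz. We test $Lu=0$ against the function that equals $c_i^2u\zeta_n^2$ on these domains and vanishes elsewhere. This gives
\begin{equation}\label{null}
\cB(\zeta_nv_c)=\int_\Sigma v_c^2|\nabla\zeta_n|^2,
\end{equation}
which tends to $0$ by Lemma \ref{cutoff}, because $|u|\leq\mu$.

If $c\neq0$, the distribution $Lv_c$ is not zero. Otherwise $v_c$ would be a non-trivial smooth Jacobi function vanishing on $\Omega_0$, against unique continuation. By linear algebra, there is then a linear map $c\mapsto\varphi_c\in C_0^\infty(\Sigma)$ such that $\cB(v_c,\varphi_c)=-|c|^2$. For fixed $s>0$, \eqref{null} gives
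$$\lim_{n\to\infty}\cB(\zeta_nv_c+s\varphi_c)=-2s|c|^2+s^2\cB(\varphi_c).$$
This is a limit of quadratic forms on $\R^k$, and the right hand side is negative definite if $s$ is small. So $c\mapsto\cB(\zeta_nv_c+s\varphi_c)$ is negative definite for large $n$, and (i) is proved.

Suppose now that $\Sigma$ is stable. Corollary \ref{stab} and Lemma \ref{cutoff} give $\int_\Sigma\mu\Phi^3=0$. Hence $\Phi\equiv0$, that is, $|u|=\mu>0$ everywhere. Theorem \ref{multi} now gives (ii).
\end{proof}

\noindent{\it Remark 1:} The area growth was used only in \eqref{J}, and the proof only needs $J=o(n^2)$. So Theorem \ref{main} also holds if $\Area(D_R)=o(R^4\log\log R)$. For surfaces of faster growth Theorem \ref{simons} and Lemma \ref{hardy} remain true, but they do not suffice to decide the conjecture.

\section{Applications}

In this section the ambient space is $\Nil$, and $B_R$ denotes its metric ball of radius $R$ about the origin. The volume element is $dx_1dx_2dx_3$, and on $B_R$ we have $|x_1|,|x_2|\leq R$ and $|x_3|\leq R+R^2$. So $\Vol(B_R)=O(R^4)$.

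We shall use the standard compactness and regularity theory of sets of finite perimeter (see \cite{Giu}), writing $\mathcal{P}(E;U)$ for the perimeter of $E$ in $U$. By the boundary of such a set we mean the support of its perimeter measure. We shall also need the following half-space theorems.

\begin{teo}[\cite{DaHa,DMR}]\label{half}
Let $S$ be a properly immersed minimal surface in $\Nil$. If $S$ lies on one side of a vertical plane, it is a parallel vertical plane. If $S$ lies on one side of an entire minimal vertical graph, it is a vertical translate of that graph.
\end{teo}

\subsection*{Area minimizing surfaces}

A geodesic disk of a surface is mapped into the ambient ball with the same center and radius. Besides, $B_R$ can be covered by $O(R^4)$ unit balls. So Theorem \ref{main} gives at once:

\begin{cor}\label{extr}
Let $S$ be a complete two-sided stable minimal surface in $\Nil$ with $\Area(S\cap B_R)=O(R^4)$, counting multiplicity. Then $S$ is a vertical plane or an entire vertical graph. This applies, in particular, if the area of $S$ in unit balls is uniformly bounded.
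\end{cor}

An \emph{area minimizing boundary} is the non-empty boundary of a set whose perimeter cannot be decreased by a compactly supported modification.

\begin{teo}\label{minim}
The area minimizing boundaries of $\Nil$ are exactly the vertical planes and the entire minimal vertical graphs.
\end{teo}
\begin{proof}
Each of these surfaces is a leaf of a minimal foliation of $\Nil$, and is calibrated by the unit normal of the foliation.

Conversely, let $\partial E$ be area minimizing. It is smooth, properly embedded and stable. Comparing $E$ with the sets obtained by removing a ball from it, we see that the area of $\partial E$ in unit balls is uniformly bounded. So Corollary \ref{extr} applies to each component.

Suppose that there is more than one component. By Theorem \ref{half} they are parallel vertical planes, or vertical translates of one graph. The slab between two consecutive components lies in $E$ or in its complement, and we move a bounded piece of it to the other set. For planes $x_1={\rm const.}$ we take the piece $|x_2|\leq R$, $|x_3|\leq R^2$. This removes area $8R^3$ and adds area $O(R^2)$. For graphs we take the piece $x_1^2+x_2^2\leq R^2$. This removes area at least $2\pi R^2$ and adds area $O(R)$. Both cases are impossible for large $R$.
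\end{proof}

\subsection*{Entire horizontal graphs}

Up to isometries and constant factors, the only non-vertical Killing field of $\Nil$ that generates left translations is $X=\partial_{x_1}+\frac{x_2}{2}\partial_{x_3}$. An \emph{entire horizontal graph} is a surface that meets each orbit of $X$ exactly once, and transversally.

\begin{cor}
An entire horizontal minimal graph in $\Nil$ is either a vertical plane, or an entire vertical graph invariant under the flow of $X-c\,\partial_{x_3}$ for some $c\neq0$.
\end{cor}
\begin{proof}
The images of the surface under the flow of $X$ foliate $\Nil$. So it is an area minimizing boundary, and Theorem \ref{minim} applies. Suppose that it is an entire vertical graph, and let $w$ be the normal component of $X$. Both $u$ and $w$ are Jacobi functions without zeros, so $f=\log|w/u|$ satisfies $\dv(u^2\nabla f)=-u^2|\nabla f|^2$. Multiplying by $\zeta_n^2$, integrating by parts and using the Cauchy-Schwarz inequality, we get
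$$\int u^2\zeta_n^2|\nabla f|^2\leq4\int u^2|\nabla\zeta_n|^2 .$$
The right hand side tends to $0$ by Lemma \ref{cutoff}. Hence $w=cu$ with $c\neq0$, i.e. $X-c\,\partial_{x_3}$ is tangent to the surface.
\end{proof}

The minimal graphs invariant under a one-parameter group of left translations are known explicitly \cite{FMP}. The simplest one is $x_3=x_1x_2/2$.

\subsection*{A strong half-space theorem}

\begin{teo}\label{strong}
Let $S_1,S_2$ be disjoint properly immersed minimal surfaces in $\Nil$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[{\rm (a)}] $\Area(S_2\cap B_R)=O(R^4)$.
\item[{\rm (b)}] $\dist(S_1,S_2)>0$.
\end{enumerate}
Then $S_1$ and $S_2$ are parallel vertical planes, or an entire vertical graph and a vertical translate of it.
\end{teo}

As Hoffman and Meeks did in $\R^3$ \cite{HoMe}, we place a stable surface between $S_1$ and $S_2$. We give the construction in detail because we need to control its area.

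\begin{lem}\label{between}
Under the hypotheses of Theorem \ref{strong}, there is a properly embedded two-sided stable minimal surface $S$ with $\Area(S\cap B_R)=O(R^4)$ such that each $S_i$ is either disjoint from $S$, or equal to $S$ as a set.
\end{lem}
\begin{proof}
By properness and analyticity, near any of its points the set $S_i$ is a finite union of embedded minimal disks through that point, any two of which meet in a set of zero area. We call them \emph{sheets}. The germs of sheets form a properly immersed surface with image $S_i$, which is injective outside a set of zero area. Intersection numbers modulo $2$ with this surface show that
\begin{equation}\label{sides}
\begin{array}{c}
\text{at a point with only one sheet, the two sides of $S_i$}\\
\text{lie in different components of $\Nil\setminus S_i$.}
\end{array}
\end{equation}

Let $U_i$ be the component of $\Nil\setminus S_i$ that contains the other surface, and let $K_i=\Nil\setminus U_i$. The set $K_i$ is closed and connected, it satisfies $\partial K_i\subset S_i\subset K_i$, and it has interior points by \eqref{sides}. As $K_2$ contains $S_2$ and does not meet $S_1$, we have $K_2\subset U_1$. We call a set $E$ of locally finite perimeter \emph{admissible} if $K_2\subset E\subset U_1$.

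For each $R\geq1$ there is an admissible set $G_R$ with $\mathcal{P}(G_R;B_{R+1})\leq CR^4$, where $C$ does not depend on $R$. In case (a) take $G_R=K_2$. In case (b) take $G_R=\{\dist(\cdot,K_2)<s\}$, where $0<s<\dist(S_1,S_2)$ is chosen by the coarea formula so that this perimeter is at most $\Vol(B_{R+1})/\dist(S_1,S_2)$.

Let $E_j$ minimize $\mathcal{P}(\cdot\,;B_j)$ among the sets that lie between $K_2$ and $U_1$. If $R+1<j$, the coarea formula gives $R'\in(R,R+1)$ such that $B_{R'}$ has perimeter at most $\Vol(B_{R+1})$. Replacing $E_j$ by $G_R$ inside $B_{R'}$, we find that $\mathcal{P}(E_j;B_R)=O(R^4)$ uniformly in $j$. So a subsequence converges in $L^1_{\rm loc}$ to an admissible set $E$ with $\mathcal{P}(E;B_R)=O(R^4)$, which minimizes perimeter among its admissible compactly supported modifications. Its boundary $\Gamma$ is not empty, because $K_1$ and $K_2$ have interior points. Near a point of $\Gamma\setminus(S_1\cup S_2)$ there is no constraint, and so $\Gamma$ is a smooth embedded minimal surface there.

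Now let $y\in\Gamma\cap S_1$. Choose a small ball $B$ about $y$, disjoint from $K_2$, in which $S_1$ is the union of its sheets through $y$. We may assume that each sheet divides $B$ into two parts, and that it is a leaf of a minimal foliation of $B$, obtained by moving it with a transversal Killing field. Each of these parts $A$ minimizes perimeter in $B$, by calibration. Writing $\mathcal{P}$ for $\mathcal{P}(\cdot\,;B)$, the general inequality $\mathcal{P}(G\cap A)+\mathcal{P}(G\cup A)\leq\mathcal{P}(G)+\mathcal{P}(A)$ then gives
\begin{equation}\label{cut}
\mathcal{P}(G\cap A)\leq\mathcal{P}(G)\qquad\text{whenever } G\setminus A\Subset B .
\end{equation}

Let $V$ be a component of $B\cap U_1$, and let $V'$ be the intersection of the parts $A$ that contain $V$. The common boundary of $V$ and $V'\setminus V$ in $B$ has zero area, since one leaves $V'$ on crossing a single sheet. By \eqref{sides}, the same is true for $V$ and $U_1\setminus V$. Consequently,
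\begin{equation}\label{add}
\mathcal{P}(G)=\mathcal{P}(G\cap V)+\mathcal{P}(G\setminus V)\qquad\text{if $G\subset V'$ or $G\subset U_1$.}
\end{equation}
Let $G$ be any set that agrees with $E\cap V$ outside a compact subset of $B$. The set $(E\setminus V)\cup(G\cap V)$ is admissible, so \eqref{add} and \eqref{cut} yield
$$\mathcal{P}(E\cap V)\leq\mathcal{P}(G\cap V)\leq\mathcal{P}(G\cap V')\leq\mathcal{P}(G).$$
Thus $E\cap V$ minimizes perimeter in $B$ without constraints, and its boundary in $B$ is a smooth embedded minimal surface $\Gamma_V\subset\overline V$, possibly empty or disconnected.

As $S_1\cap B$ is an analytic set, only finitely many components $V$ meet a smaller ball about $y$. Hence $y\in\Gamma_V$ for one of them. This surface lies on one side of every sheet and touches it at $y$. By the maximum principle it agrees with every sheet near $y$. So there is only one sheet, $V=B\cap U_1$ by \eqref{sides}, and $\Gamma=S_1$ near $y$.

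It follows that $\Gamma\cap S_1$ is open and closed in $S_1$. Therefore $S_1$ is disjoint from $\Gamma$, or it is an embedded component of $\Gamma$. The same argument for the complement of $E$ gives the same conclusion for $S_2$.

Finally, let $S$ be any component of $\Gamma$. Its small compactly supported normal variations towards one of its two sides are admissible. Hence $\cB(\varphi)\geq0$ for $\varphi\geq0$, and $S$ is stable because $\cB(\varphi)=\cB(|\varphi|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Corollary \ref{extr}, the surface $S$ of Lemma \ref{between} is a vertical plane or an entire vertical graph. Each $S_i$ is connected, so it equals $S$ or lies on one side of it. Theorem \ref{half} finishes the proof.
\end{proof}

\begin{thebibliography}{FeMi2}

\bibitem[AbRo]{AbRo} U. Abresch, H. Rosenberg, A Hopf differential for constant mean curvature surfaces in $\mathbb{S}^2\times\R$ and $\HH^2\times\R$, {\it Acta Math.} {\bf 193} (2004), 141--174.

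\bibitem[BCN]{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, {\it Ann. Scuola Norm. Sup. Pisa} {\bf 25} (1997), 69--94.

\bibitem[ChYa]{ChYa} S.Y. Cheng, S.T. Yau, Differential equations on Riemannian manifolds and their geometric applications, {\it Comm. Pure Appl. Math.} {\bf 28} (1975), 333--354.

\bibitem[Dan]{Dan} B. Daniel, Isometric immersions into 3-dimensional homogeneous manifolds, {\it Comment. Math. Helv.} {\bf 82} (2007), 87--131.

\bibitem[DaHa]{DaHa} B. Daniel, L. Hauswirth, Half-space theorem, embedded minimal annuli and minimal graphs in the Heisenberg group, {\it Proc. London Math. Soc.} {\bf 98} (2009), 445--470.

\bibitem[DMR]{DMR} B. Daniel, W.H. Meeks III, H. Rosenberg, Half-space theorems for minimal surfaces in $\Nil$ and ${\rm Sol}_3$, {\it J. Differential Geom.} {\bf 88} (2011), 41--59.

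\bibitem[dCP]{dCP} M. do Carmo, C.K. Peng, Stable complete minimal surfaces in $\R^3$ are planes, {\it Bull. Amer. Math. Soc.} {\bf 1} (1979), 903--906.

\bibitem[Esp]{Esp} J.M. Espinar, Finite index operators on surfaces, {\it J. Geom. Anal.} {\bf 23} (2013), 415--437.

\bibitem[FeMi1]{FeMi1} I. Fern\'andez, P. Mira, Harmonic maps and constant mean curvature surfaces in $\HH^2\times\R$, {\it Amer. J. Math.} {\bf 129} (2007), 1145--1181.

\bibitem[FeMi2]{FeMi2} I. Fern\'andez, P. Mira, Holomorphic quadratic differentials and the Bernstein problem in Heisenberg space, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 5737--5752.

\bibitem[FMP]{FMP} C. Figueroa, F. Mercuri, R. Pedrosa, Invariant surfaces of the Heisenberg groups, {\it Ann. Mat. Pura Appl.} {\bf 177} (1999), 173--194.

\bibitem[FiSc]{FiSc} D. Fischer-Colbrie, R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, {\it Comm. Pure Appl. Math.} {\bf 33} (1980), 199--211.

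\bibitem[Giu]{Giu} E. Giusti, {\it Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[HRS]{HRS} L. Hauswirth, H. Rosenberg, J. Spruck, On complete mean curvature $\frac12$ surfaces in $\HH^2\times\R$, {\it Comm. Anal. Geom.} {\bf 16} (2008), 989--1005.

\bibitem[HoMe]{HoMe} D. Hoffman, W.H. Meeks III, The strong halfspace theorem for minimal surfaces, {\it Invent. Math.} {\bf 101} (1990), 373--377.

\bibitem[HRR]{HRR} A. Hurtado, M. Ritor\'e, C. Rosales, The classification of complete stable area-stationary surfaces in the Heisenberg group $\HH^1$, {\it Adv. Math.} {\bf 224} (2010), 561--600.

\bibitem[Man]{Man} J.M. Manzano, Total curvature and area growth of entire minimal graphs in Heisenberg space, preprint (2026), arXiv:2611.31046.

\bibitem[MaNe]{MaNe} J.M. Manzano, B. Nelli, Height and area estimates for constant mean curvature graphs in $\mathbb{E}(\kappa,\tau)$-spaces, {\it J. Geom. Anal.} {\bf 27} (2017), 3441--3473.

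\bibitem[MPR]{MPR} J.M. Manzano, J. P\'erez, M.M. Rodr\'{\i}guez, Parabolic stable surfaces with constant mean curvature, {\it Calc. Var. Partial Differential Equations} {\bf 42} (2011), 137--152.

\bibitem[MPT]{MPT} W.H. Meeks III, J. P\'erez, G. Tinaglia, Constant mean curvature surfaces, arXiv:1605.02512.

\bibitem[Pog]{Pog} A.V. Pogorelov, On the stability of minimal surfaces, {\it Soviet Math. Dokl.} {\bf 24} (1981), 274--276.

\bibitem[SSY]{SSY} R. Schoen, L. Simon, S.T. Yau, Curvature estimates for minimal hypersurfaces, {\it Acta Math.} {\bf 134} (1975), 275--288.

\bibitem[Wan]{Wan} T.Y.H. Wan, Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space, {\it J. Differential Geom.} {\bf 35} (1992), 643--657.

\bibitem[WaAu]{WaAu} T.Y.H. Wan, T.K.K. Au, Parabolic constant mean curvature spacelike surfaces, {\it Proc. Amer. Math. Soc.} {\bf 120} (1994), 559--564.

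\end{thebibliography}

\end{document}
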